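\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Continuous valuations and tensor valuations on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Fl}{{\mathbb F}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\Kn}{{\mathcal K}^n}
\newcommand{\Pn}{{\mathcal P}^n}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\D}{{\rm d}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\conv}{conv}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\maketitle

\begin{abstract}
Hug and Schneider have classified the local tensor valuations on convex polytopes. We show that their total measures, together with the moment tensors multiplied by powers of the metric tensor, span the space of all continuous, translation and rotation covariant tensor valuations on polytopes. The existence of a localization is thus a consequence and need not be assumed. This is the polytopal counterpart to Alesker's characterization of the Minkowski tensors. In dimensions at least three and ranks at least four, the space is strictly larger than for convex bodies. The classification extends to values in any finite-dimensional representation of $\SO(n)$, and continuity can be replaced by measurability and local boundedness. We deduce a description of all continuous valuations on polytopes, without any invariance assumption: they are the limits of integrals of polynomials with respect to the volume and the flag measures.
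\end{abstract}

\section{Introduction}\label{sec1}

A function $\varphi$ on the space $\Kn$ of convex bodies in $\R^n$, or on the subspace $\Pn$ of convex polytopes, is a valuation if
$$ \varphi(K)+\varphi(L)=\varphi(K\cup L)+\varphi(K\cap L) $$
for all $K,L$ in its domain whose union is convex. On $\Kn$, continuous valuations are the subject of several fundamental theorems. Hadwiger proved that the rigid motion invariant ones are spanned by the intrinsic volumes. Alesker \cite{Ale99a}, \cite{Ale99b} proved that the isometry covariant tensor-valued ones are spanned by the products of Minkowski tensors with powers of the metric tensor. In \cite{Ale01} he confirmed McMullen's conjecture that the translation invariant ones are limits of linear combinations of mixed volumes. For the background, see \cite[Chapter 6]{Sch14}.

These theorems do not apply to valuations given only on $\Pn$, and their proofs make essential use of bodies other than polytopes. Even the question whether Hadwiger's theorem holds on $\Pn$, which is recorded in \cite[Problem 15.4]{McMS83}, was answered only recently. Knoerr \cite{Kno26} showed that it does, and that measurability suffices. He also characterized the Steiner point on $\Pn$, and he observed that it seems to be nontrivial to find a continuous valuation on $\Pn$ that does not extend to $\Kn$. McMullen \cite{McM83} had described the translation invariant valuations that are continuous under parallel displacements of the facets. His description involves arbitrary simple valuations on cones and does not reveal which of them lead to continuity in the Hausdorff metric. For special classes of such valuations, the extendability to $\Kn$ was studied in \cite{Ale14}, \cite{HHW15}, \cite{Wan20}.

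For measure-valued valuations, more is known. Schneider \cite{Sch13} and Hug and Schneider \cite{HS14}, \cite{HS17a} determined the covariant, locally defined tensor measures on polytopes. Besides the local Minkowski tensors, they found measures that depend on the direction spaces of the faces, and most of these have no continuous extension to $\Kn$ (\cite{HS14}, \cite{HS17b}). The assumption of locality is essential for their approach, since it permits one to treat each face and each normal vector separately.

The purpose of this paper is to remove the assumption of locality. We show that the total measures of the Hug--Schneider valuations, with the moment tensors, account for all continuous covariant tensor valuations on $\Pn$, and we determine which combinations extend to $\Kn$ (Theorem \ref{Thm3}). This follows from a classification for arbitrary finite-dimensional representations of $\SO(n)$ (Theorem \ref{Thm2}). In that generality, the result also yields a description of all continuous valuations on $\Pn$, in the spirit of McMullen's conjecture but without translation invariance (Theorem \ref{Thm1}).

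The main task is to show that the valuation on cones in McMullen's formula can be given a density. By placing many rotated copies of a flat simplex near the unit sphere, we convert boundedness into an estimate for small cycles of weighted cones. We then cut the weighted normal fan of a polytope into such cycles. Several of the tools are classical. The cycles are the weights of McMullen \cite{McM96}, and our chain complex is a variant of complexes used in toric geometry and in rigidity theory (see \cite{TW00}). The cutting procedure uses Whitney forms \cite{Whi57} and acyclic carriers, and it is modelled on the deformation theorem of Federer and Fleming. The idea of averaging a measurable representation of a valuation over the rotation group was used by Knoerr \cite{Kno26}, for simple valuations of degree one.

Section \ref{sec2} contains notation and Section \ref{sec3} the results. In Section \ref{sec4} we reduce them to a statement on translation invariant valuations. This is prepared in Section \ref{sec5} and proved in Section \ref{sec6}. Section \ref{sec7} treats the extension to convex bodies.

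\section{Notation}\label{sec2}

Throughout, $n\ge2$. The space $\R^n$ and its exterior powers $\Lambda^j$ carry the usual scalar product $\langle\cdot\,,\cdot\rangle$ and norm $\|\cdot\|$. The unit ball is $B^n$, the unit sphere is $\Sn$, and $\Ha^k$ is the $k$-dimensional Hausdorff measure. For $L$ in the Grassmannian $G(n,k)$ we put $\s_L:=\Sn\cap L$. For vectors $v_i$ and $I=\{i_1<\dots<i_j\}$ we write $v_I:=v_{i_1}\wedge\dots\wedge v_{i_j}$.

Polytopes are nonempty, and $\Pn$ carries the Hausdorff metric. For $P\in\Pn$, we denote by $h(P,\cdot)$ the support function and by $\F_k(P)$ the set of $k$-faces. A face $F\in\F_k(P)$ has volume $V_k(F)$, direction space $L(F)\in G(n,k)$ and normal cone $N(P,F)$, and $\nu(P,F):=N(P,F)\cap\Sn$. The set ${\rm Nor}\,P$ consists of the pairs $(x,u)\in P\times\Sn$ with $\langle x,u\rangle=h(P,u)$.

For tensors we follow \cite{HS17a}. Thus $\T^p$ is the space of symmetric $p$-tensors on $\R^n$, products of tensors are symmetric products, $Q$ is the metric tensor, and $Q_L(a,b)$ is the scalar product of the orthogonal projections of $a$ and $b$ to $L$.

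By $W$ we denote a finite-dimensional real vector space with a continuous linear action of $\SO(n)$ and an invariant Euclidean norm. A mapping into $W$ is {\em covariant} if it commutes with the action of $\SO(n)$. A mapping $\varphi:\Pn\to W$ is {\em measurable} if it is Borel measurable, and {\em locally bounded} if it is bounded on the polytopes in any fixed ball. It is {\em polynomial} of degree at most $d$ if $t\mapsto\varphi(P+t)$ is a polynomial of degree at most $d$ for each $P$. A mapping $\Gamma:\Pn\to\T^p$ is {\em translation covariant} if
\begin{equation}\label{tc}
\Gamma(P+t)=\sum_{i=0}^d\Gamma_{p-i}(P)\,t^i\qquad(P\in\Pn,\ t\in\R^n)
\end{equation}
for some $d\le p$ and mappings $\Gamma_{p-i}:\Pn\to\T^{p-i}$.

We put $\varphi(\emptyset):=0$ for valuations. Every valuation on $\Pn$ satisfies the inclusion--exclusion principle, and a relation $\sum c_i{\bf 1}_{P_i}=0$ with integers $c_i$ implies $\sum c_i\varphi(P_i)=0$; see \cite[Section 6.2]{Sch14}.

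\section{Formulation of Results}\label{sec3}

For $k\in\{0,\dots,n-1\}$, let
$$ \Fl_k:=\{(u,L)\in\Sn\times G(n,k): u\perp L\}. $$
The group $\SO(n)$ is transitive on $\Fl_k$. The $k$th {\em flag measure} of $P\in\Pn$ is the measure $\Theta_k(P)$ on $\R^n\times\Fl_k$ defined by
$$ \int f\,\D\Theta_k(P):=\sum_{F\in\F_k(P)}\int_F\int_{\nu(P,F)}f(x,u,L(F))\,\Ha^{n-k-1}(\D u)\,\Ha^k(\D x); $$
compare \cite{HHW15}. By a {\em flag valuation} we mean a mapping of the form
\begin{equation}\label{flag}
\varphi(P)=\int_Pf_n(x)\,\D x+\sum_{k=0}^{n-1}\int f_k\,\D\Theta_k(P),
\end{equation}
where $f_n$ is a polynomial in $x$ and $f_k(x,u,L)$, for $k<n$, is a polynomial in the coordinates of $x$, $u$ and $Q_L$.

\begin{theorem}\label{Thm1}
A function $\varphi:\Pn\to\R$ is a continuous valuation if and only if there is a sequence of flag valuations converging to $\varphi$, uniformly on every compact subset of $\Pn$.
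\end{theorem}

Under covariance assumptions, no limit is needed.

\begin{theorem}\label{Thm2}
For a polynomial, covariant valuation $\varphi:\Pn\to W$, the following are equivalent.\\[1mm]
$\rm (a)$ $\varphi$ is continuous,\\[1mm]
$\rm (b)$ $\varphi$ is measurable and locally bounded,\\[1mm]
$\rm (c)$ $\varphi$ is a flag valuation with covariant $W$-valued polynomials $f_0,\dots,f_n$.
\end{theorem}

For symmetric tensors, this can be made explicit. With $r,s,j\in\N_0$, let
$$ \Psi^r(P):=\int_Px^r\,\D x,\qquad \Phi_k^{r,s,j}(P):=\int x^ru^sQ_L^j\,\D\Theta_k(P). $$
Up to normalization, $\Psi^r$ and $\Phi_k^{r,s,0}$ are the Minkowski tensors. For $n=3$ and for $n=2$, respectively, let
$$ \widetilde\Phi^{r,s,j}(P):=\int x^ru^sv_L^{2j+1}(v_L\times u)\,\D\Theta_1(P),\qquad
\widetilde\Phi_k^{r,s}(P):=\int x^ru^s\,\overline u\,\D\Theta_k(P). $$
Here $v_L$ is either unit vector in the line $L$, and $\overline u$ arises from $u$ by the rotation through $\pi/2$. Apart from constant factors, $\Phi_k^{r,s,j}$, $\widetilde\Phi^{r,s,j}$ and $\widetilde\Phi_k^{r,s}$ are the total measures of the local tensor valuations in \cite{HS17a}.

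\begin{theorem}\label{Thm3}
For $p\in\N_0$, let ${\mathcal V}_p$ be the vector space of continuous, translation covariant and $\SO(n)$ covariant valuations $\Gamma:\Pn\to\T^p$.

\noindent $\rm (a)$ The space ${\mathcal V}_p$ is spanned by the mappings $Q^l\Psi^r$ with $2l+r=p$ and the mappings $Q^l\Phi_k^{r,s,j}$ with $2l+2j+r+s=p$ and $k\in\{0,\dots,n-1\}$, where $j=0$ if $k\in\{0,n-1\}$, together with\\[1mm]
$\bullet$ if $n=3$, the mappings $Q^l\widetilde\Phi^{r,s,j}$ with $2l+2j+r+s+2=p$,\\[1mm]
$\bullet$ if $n=2$, the mappings $Q^l\widetilde\Phi_k^{r,s}$ with $2l+r+s+1=p$ and $k\in\{0,1\}$.

\noindent $\rm (b)$ Let ${\mathcal E}_p\subset{\mathcal V}_p$ consist of the valuations that have a continuous extension to $\Kn$. In the list above, the mappings $Q^l\Phi_k^{r,s,j}$ with $j\ge2$ and, if $n=3$, $Q^l\widetilde\Phi^{r,s,j}$ with $j\ge1$ form a basis of a complement of ${\mathcal E}_p$. The remaining mappings span ${\mathcal E}_p$.
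\end{theorem}

In particular, ${\mathcal V}_p={\mathcal E}_p$ if and only if $n=2$ or $p\le3$. The case $p=0$ is Hadwiger's theorem for continuous valuations on polytopes, due to Knoerr \cite{Kno26}. (In that case he needs only measurability, whereas our argument uses local boundedness throughout.)

The core of the paper is the following special case of Theorem \ref{Thm2}.

\begin{theorem}\label{Thm4}
Let $\varphi:\Pn\to W$ be a translation invariant, covariant, measurable and locally bounded valuation. Then there are an invariant vector $w\in W$ and covariant functions $g_k:\Fl_k\to W$ such that
$$ \varphi(P)=V_n(P)w+\sum_{k=0}^{n-1}\int g_k(u,L)\,\D\Theta_k(P)\qquad(P\in\Pn). $$
\end{theorem}

A covariant function on $\Fl_k$ is continuous and is determined by one value, so these functions form a finite-dimensional space. By the Stone--Weierstrass theorem and averaging over $\SO(n)$, the covariant polynomials in $u$ and $Q_L$ are dense in this space. Hence every covariant function on $\Fl_k$ is such a polynomial.

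\section{Auxiliary Results}\label{sec4}

In this section we prove three lemmas, and we deduce Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3}(a) from Theorem \ref{Thm4}.

\begin{lemma}\label{L1}
The mapping $\Theta_k$ is a valuation. If $P_i\to P$ in $\Pn$, then $\Theta_k(P_i)\to\Theta_k(P)$ weakly.
\end{lemma}

\begin{proof}
Let $L\in G(n,k)$. For almost all $u\in\s_{L^\perp}$, every edge of $P$ orthogonal to $u$ has its direction in $L$. For such $u$, the support set of $P$ with outer normal $u$ has positive $\Ha^k$ measure only if it is a $k$-face with direction space $L$. Therefore,
\begin{equation}\label{nor}
\int f\,\D\Theta_k(P)=\sum_{L\in G(n,k)}\int_{\s_{L^\perp}}\int_{\R^n}{\bf 1}_{{\rm Nor}\,P}(x,u)f(x,u,L)\,\Ha^k(\D x)\,\Ha^{n-k-1}(\D u),
\end{equation}
with finitely many nonzero summands. Since $P\mapsto{\bf 1}_{{\rm Nor}\,P}$ is a valuation, so is $\Theta_k$.

The image $\mu(P)$ of $\Theta_k(P)$ under $(x,u,L)\mapsto(x,u)$ is a constant multiple of the $k$th support measure. Hence $\mu(P_i)\to\mu(P)$ weakly (\cite[Section 4.2]{Sch14}). This settles the cases $k\in\{0,n-1\}$, where $L$ is a continuous function of $u$. Let $1\le k\le n-2$. The image of the tensor-valued measure $Q_L\,\D\Theta_k(P)$ is a constant multiple of the measure $\phi_k^{0,0,1}(P,\cdot)$ of \cite{HS14}. By \cite[Theorem 2.3]{HS14}, this too depends continuously on $P$, in the sense of weak convergence.

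The measures $\Theta_k(P_i)$ have bounded masses and are supported in a common compact set. Let $\Theta$ be the weak limit of a subsequence. Its image is $\mu(P)$, so it can be disintegrated into probability measures $\gamma_{x,u}$ on $G(n,k)$. The continuity of $\phi_k^{0,0,1}$ gives
$$ \int Q_L\,\gamma_{x,u}(\D L)=Q_{L(F)} $$
for $\mu(P)$-almost all $(x,u)$, where $F$ is the $k$-face of $P$ with $x\in{\rm relint}\,F$. All tensors $Q_L$, $L\in G(n,k)$, have the same Euclidean norm. By strict convexity of the ball, $\gamma_{x,u}$ is concentrated at $L(F)$. Thus $\Theta=\Theta_k(P)$.
\end{proof}

We remark that, by Lemma \ref{L1}, $P\mapsto\int f(L)\,\D\Theta_k(P)$ is continuous on $\Pn$ for every continuous function $f$ on $G(n,k)$. Its values on $k$-dimensional polytopes determine $f$. Since ${\rm U}(2)$ has infinitely many orbits on $G(4,2)$, the continuous, translation and ${\rm U}(2)$ invariant valuations on ${\mathcal P}^4$ form a space of infinite dimension. This gives a negative answer to a finiteness question in the introduction of \cite{Kno26}.

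\begin{proof}[Proof of Theorem \ref{Thm2}]
By Lemma \ref{L1}, (c) implies (a).

Assume (a). By continuity at one-pointed sets, each point has a neighbourhood such that $\varphi$ is bounded on the polytopes contained in it. A given cube can be dissected into finitely many cubes, each lying in such a neighbourhood. The inclusion--exclusion principle now gives (b).

Assume (b), and let $\varphi$ have degree at most $d$. Let $W'$ be the space of homogeneous polynomial mappings $f:\R^n\to W$ of degree $d$, with the action $(\vartheta f)(t)=\vartheta f(\vartheta^{-1}t)$. Let $\psi(P)\in W'$ be the part of degree $d$ of $t\mapsto\varphi(P+t)$. Then $\psi$ is translation invariant and covariant. By interpolation, $\psi(P)$ is a fixed linear function of finitely many values $\varphi(P+t_i)$, so $\psi$ is a measurable and locally bounded valuation. Theorem \ref{Thm4} represents $\psi$ by some $w\in W'$ and $g_k:\Fl_k\to W'$. Put $f_n(x):=w(x)$ and $f_k(x,u,L):=g_k(u,L)(x)$. These are covariant polynomials. If we subtract the corresponding flag valuation from $\varphi$, we obtain a covariant valuation that satisfies (b) and has degree at most $d-1$ (or is zero, if $d=0$). Induction gives (c).
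\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By Lemma \ref{L1}, every limit as in the theorem is a continuous valuation. For the converse, we approximate by polynomial valuations, as Alesker \cite{Ale99a} did for rotation invariant valuations on $\Kn$.

Let $\varphi$ be a continuous valuation and $i\in\N$. As shown above, $\varphi$ is locally bounded. Therefore
$$ \psi(P):=\varphi(P\cap[-i-1,i+1]^n) $$
defines a bounded valuation. It is measurable, since intersection with a fixed compact set is a Borel mapping. Let $G$ be the group of proper motions $g:x\mapsto\vartheta x+t$, with its two-sided Haar measure. There is a compact set $G_0\subset G$ such that $\psi(gP)=0$ for $g\notin G_0$ and $P\subset iB^n$. Let $\beta$ be a continuous probability density on $G$, supported by motions that move each point of $iB^n$ by at most $1/i$. We choose a polynomial $\alpha_i$ in the entries of $\vartheta$ and $t$ with $\sup|\psi|\int_{G_0}|\alpha_i-\beta|\,\D g\le1/i$ and put
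$$ \varphi_i(P):=\int_G\alpha_i(g)\psi(gP)\,\D g. $$
For $P\subset iB^n$, the number $|\varphi_i(P)-\varphi(P)|$ exceeds by at most $1/i$ the supremum of $|\varphi(P')-\varphi(P)|$ over the polytopes $P'$ within distance $1/i$ of $P$. Hence $\varphi_i\to\varphi$, uniformly on compact sets.

Let $E$ be the space of functions on $G$ given by polynomials of degree at most $\deg\alpha_i$. It has finite dimension and is invariant under right translations. Define $\Phi:\Pn\to E^*$ by $\Phi(P)(\alpha):=\int_G\alpha(g)\psi(gP)\,\D g$. This is a measurable and locally bounded valuation, and
$$ \Phi(g_0P)(\alpha)=\Phi(P)(\alpha(\,\cdot\,g_0^{-1}))\qquad(g_0\in G). $$
Thus $\Phi$ is polynomial and covariant. By Theorem \ref{Thm2}, $\varphi_i=\Phi(\cdot)(\alpha_i)$ is a flag valuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}{\rm (a)}]
The listed mappings belong to ${\mathcal V}_p$, by Lemma \ref{L1}. Let $\Gamma\in{\mathcal V}_p$ satisfy (\ref{tc}). The linear mapping that takes $T\in\T^{p-d}$ to the polynomial $t\mapsto Tt^d$ is injective and covariant. As in the proof of Theorem \ref{Thm2}, it follows that Theorem \ref{Thm4} applies to $\Gamma_{p-d}$. It yields an invariant tensor $w$, which is zero or a multiple of a power of $Q$, and covariant functions $g_k$.

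For Borel sets $\eta\subset\R^n\times\Sn$, consider
$$ \sum_{k=0}^{n-1}\int{\bf 1}_\eta(x,u)g_k(u,L)\,\D\Theta_k(P). $$
This is a $\T^{p-d}$-valued measure in $\eta$, and it is translation invariant and $\SO(n)$ covariant in $(P,\eta)$. By (\ref{nor}), it depends only on $\eta\cap{\rm Nor}\,P$. According to \cite[Theorem 3]{HS17a}, a mapping with these properties is a linear combination of the local versions (with ${\bf 1}_\eta$ inserted in the integrals) of the mappings $Q^l\Phi_k^{0,s,j}$, $Q^l\widetilde\Phi^{0,s,j}$, $Q^l\widetilde\Phi_k^{0,s}$ in our list for rank $p-d$. Hence $\Gamma_{p-d}$ is a linear combination of listed mappings with $r=0$. We subtract from $\Gamma$ the same combination with $r=d$. This removes the last term in (\ref{tc}), and induction completes the proof.
\end{proof}

The next two lemmas are needed for Theorem \ref{Thm4}. The first is essentially due to McMullen.

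\begin{lemma}\label{L2}
Let $\varphi:\Pn\to W$ be a translation invariant, locally bounded valuation. Then $\varphi=\varphi_0+\dots+\varphi_n$ with
\begin{equation}\label{mcm}
\varphi_k(P)=\sum_{F\in\F_k(P)}V_k(F)\lambda_k(N(P,F)),
\end{equation}
where $\lambda_k$ is a $W$-valued function on the polyhedral cones of dimension $n-k$ that is additive under dissections.
\end{lemma}

\begin{proof}
McMullen \cite{McM83} proved this representation for translation invariant valuations with the following property: for fixed vectors $u_i$, the value at a polytope $\{x:\langle x,u_i\rangle\le h_i\mbox{ for all }i\}$ depends continuously on the numbers $h_i$. We verify this property.

By \cite{McM77}, $\varphi(P)=\sum_k\overline\varphi_k(P,\dots,P)$, where $\overline\varphi_k$ is Minkowski additive in each of its $k$ arguments and $\overline\varphi_k(P_1,\dots,P_k)$ is a fixed linear combination of values $\varphi(i_1P_1+\dots+i_kP_k)$ with $i_1,\dots,i_k\in\N_0$. A locally bounded additive function on $[0,\infty)$ is linear. Hence $\varphi(\sum t_iP_i)$ is a polynomial in the real variables $t_i\ge0$.

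The polytopes with the given vectors $u_i$ depend continuously on the $h_i$, and their normal fans have a common finite refinement. The polytopes that contain $0$ and have support functions linear on each cone of this fan form a pointed polyhedral cone in a finite-dimensional function space. It is a finite union of simplicial cones, on each of which $\varphi$ is a polynomial. So $\varphi$ is continuous there. Translating the Steiner point to $0$, we obtain the required property.
\end{proof}

\begin{lemma}\label{L3}
Let $P_i\in\Pn$ and $c_i\in{\mathbb Z}$ (finitely many) satisfy $\sum c_i\delta_{h(P_i,u)}=0$ for each $u\in\Sn$, where $\delta_t$ is the Dirac measure at $t\in\R$. Then $\sum c_i\varphi(P_i)=0$ for every valuation $\varphi$.
\end{lemma}

\begin{proof}
Fix $x\in\R^n$. The set $U_i:=\{u\in\R^n:\langle x,u\rangle>h(P_i,u)\}$ is an open convex polyhedral set, and it is empty if and only if $x\in P_i$. The assumption gives $\sum c_i=0$ and $\sum c_i{\bf 1}_{U_i}=0$. We apply the additive Euler characteristic, which has the value $(-1)^n$ on nonempty open convex polyhedral sets, and get $\sum c_i(1-{\bf 1}_{P_i}(x))=0$. Thus $\sum c_i{\bf 1}_{P_i}=0$.
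\end{proof}

\section{Some Lemmas on Small Cycles}\label{sec5}

Let $\varphi$ be as in Theorem \ref{Thm4}. The homogeneous components $\varphi_k(P)$ in Lemma \ref{L2} are fixed linear combinations of the values $\varphi(iP)$, $i=0,\dots,n$, so they inherit the assumptions. The component $\varphi_0$ is constant, and $\varphi_n$ is a multiple of the volume. Both have the required form, since the total mass of $\Theta_0(P)$ is constant. From now on we therefore assume that
$$ \varphi=\varphi_k,\qquad 1\le k\le n-1, $$
and we write $m:=n-k$ and $\lambda:=\lambda_k$. The function $\lambda$ is not unique, and it is not assumed to be measurable, bounded or covariant.

A {\em chain} of order $j\in\{0,\dots,m\}$ is a finite formal sum of terms $\sigma\otimes\zeta$, linear in $\zeta\in\Lambda^m$, where the {\em simplex} $\sigma=[v_1,\dots,v_j]$ is an alternating symbol in $j$ unit vectors. A nonzero vector used as a vertex stands for its normalization. We write $|\sigma|=j$ and denote concatenation of symbols by $*$. The boundary is defined by
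$$ \partial([v_1,\dots,v_j]\otimes\zeta):=\sum_{i=1}^j(-1)^{i-1}[v_1,\dots,v_{i-1},v_{i+1},\dots,v_j]\otimes\zeta. $$
The empty simplex is admitted; it is a face of every simplex and has boundary zero. A {\em cycle} is a chain with boundary zero.

If the vertices of $\sigma$ are linearly independent, let $\hat\sigma$ be the normalization of $v_1\wedge\dots\wedge v_j$ (and $\hat\sigma:=1$ for $j=0$). A chain is {\em tangential} if in each of its terms $\sigma\otimes\zeta$ the vertices are linearly independent and $\zeta\in\hat\sigma\wedge\Lambda^{m-j}$. The last condition means that $v\wedge\zeta=0$ for each vertex $v$ of $\sigma$. Let $\cC_j$ be the space of tangential chains of order $j$. Then $\partial\cC_j\subset\cC_{j-1}$. We regard $\lambda$ as a linear mapping on $\cC_m$, by putting
$$ \lambda(\sigma\otimes\hat\sigma):=\lambda(\pos\sigma). $$
If vertices and simplices are ordered lexicographically, like terms are collected and zero terms are omitted, a chain becomes a point in a countable disjoint union of Euclidean spaces. Borel dependence of chains is understood in this sense.

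\begin{lemma}\label{L4}
Let $P\in\Pn$, and let a simplicial fan refining the normal fan of $P$ be given. Put
$$ T(P):=\sum_{F\in\F_k(P)}V_k(F)\sum_{\pos\sigma\subset N(P,F)}\sigma\otimes\hat\sigma, $$
where the inner sum extends over the $m$-dimensional cones of the fan. Then $T(P)$ is a cycle in $\cC_m$, and $\lambda(T(P))=\varphi(P)$.
\end{lemma}

\begin{proof}
The second assertion is (\ref{mcm}). Let $\tau$ be a facet of one of the simplices. A simplex $\sigma=[v]*\tau$ in $N(P,F)$ contributes $V_k(F)\,w\wedge\hat\tau$ to the coefficient of $\tau$ in $\partial T(P)$, where $w$ is the normalized projection of $v$ to $\tau^\perp$. If the relative interior of $\pos\tau$ lies in that of $N(P,F)$, there are two contributions, and they cancel. Otherwise it lies in the relative interior of $N(P,G)$ for some $G\in\F_{k+1}(P)$. Then there is one contribution for each facet $F$ of $G$, and $w$ is the outer unit normal vector of $G$ at $F$ in $L(G)$. The sum vanishes by Minkowski's relation for $G$.
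\end{proof}

Now let $0<\eps<1$ and $e\in\Sn$. Let $D$ be the linear mapping with $De=\eps e$ that is the identity on $e^\perp$. We define a Euclidean norm on $\Lambda^m$ by $\|\zeta\|_e:=\eps^{-1}\|D\zeta\|$. Writing $\zeta=e\wedge\xi+\eta$ with $\xi,\eta$ in the exterior algebra of $e^\perp$, we see that
\begin{equation}\label{norm}
\max\{\|\zeta\|,\eps^{-1}\|e\wedge\zeta\|\}\le\|\zeta\|_e\le\|\zeta\|+\eps^{-1}\|e\wedge\zeta\|.
\end{equation}
A chain is {\em $\kappa$-small at $e$} if it has at most $\kappa$ terms, its vertices are within distance $\kappa\eps$ of $e$, and its coefficients satisfy $\|\zeta\|_e\le\kappa$. In this section, $c,C,\delta$ denote positive constants that depend only on $n,\kappa$ and, in estimates for $\lambda$, on $\varphi$ and $W$. We always assume that $\eps$ is sufficiently small in terms of these data. By (\ref{norm}), the norms $\|\cdot\|_e$ and $\|\cdot\|_{e'}$ differ at most by a factor $C$ if $\|e-e'\|\le\kappa\eps$. So a chain that is $\kappa$-small at $e$ is then $C$-small at $e'$.

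\begin{lemma}\label{L5}
Let $j<m$, and let $z\in\cC_j$ be a cycle that is $\kappa$-small at $e$. Then $z$ is the boundary of a chain in $\cC_{j+1}$ that is $C$-small at $e$. For fixed $\eps,\kappa$, this chain can be chosen as a Borel function of $(z,e)$.
\end{lemma}

\begin{proof}
We rescale by applying $D$ to the vertices and $\eps^{-1}D$ to the coefficients. This commutes with $\partial$ and preserves tangency. The rescaled cycle $z'$ has coefficients of norm at most $\kappa$, and its vertices satisfy $\langle v,e\rangle\ge c$. It suffices to fill $z'$ by a tangential chain with bounds of this kind and a bounded number of terms.

Let $\Sigma$ be the set of faces of the simplices of $z'$, each with one ordering. There are unit vectors $q_1,\dots,q_n$ with $\langle q_i,e\rangle>1/2$ and
\begin{equation}\label{gen}
\|\hat\sigma\wedge q_I\|>\delta\qquad\mbox{whenever }\sigma\in\Sigma,\ I\subset\{1,\dots,n\},\ |\sigma|+|I|=n.
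\end{equation}
Indeed, choose the $q_i$ independently and uniformly in $\Sn$. The probability that a given inequality in (\ref{gen}) fails depends only on $n,|\sigma|,\delta$ and tends to $0$ with $\delta$, while the conditions $\langle q_i,e\rangle>1/2$ hold with a fixed positive probability. All conditions are open. We obtain a Borel choice by taking the first admissible member of a fixed dense sequence in $(\Sn)^n$.

We say that a tangential cycle $y$ has {\em type} $a$ if
$$ y=\sum_{\sigma\in\Sigma,\,|\sigma|\le a}\sigma*y_\sigma, $$
where the chains $y_\sigma$ have their vertices among $q_1,\dots,q_{n-a}$. Type $-1$ means that $y=0$. Let $y$ have type $a$ with $0\le a<m$, and let $|\sigma|=a$. The terms of $\partial y$ containing $\sigma$ show that $\partial y_\sigma=0$. By (\ref{gen}), the elements $\hat\sigma\wedge q_I$ with $I\subset\{1,\dots,n-a\}$ and $|I|=m-a$ form a basis of $\hat\sigma\wedge\Lambda^{m-a}$, whose coordinate functionals have norm at most $C$. Thus
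$$ y_\sigma=\sum_Iy_{\sigma,I}\otimes(\hat\sigma\wedge q_I) $$
with cycles $y_{\sigma,I}$ having real coefficients. An element of $\hat\sigma\wedge\Lambda^{m-a}$ whose exterior product with $q_i$ vanishes, where $i\le n-a$, involves only sets $I$ containing $i$. Hence, by tangency, $y_{\sigma,I}$ has its vertices in $\{q_i:i\in I\}$. Since $I\ne\emptyset$, we can define the tangential chain
\begin{equation}\label{cone}
b:=(-1)^a\sum_{|\sigma|=a}\sum_I(\sigma*[q_{\min I}]*y_{\sigma,I})\otimes(\hat\sigma\wedge q_I).
\end{equation}
From $\partial([q_{\min I}]*y_{\sigma,I})=y_{\sigma,I}$ it follows that $y-\partial b$ has type $a-1$.

The cycle $z'$ has type $j$. After $j+1$ such steps it is exhibited as a boundary. Each step is a Borel operation and increases the number of terms and the size of the coefficients at most by a factor $C$.
\end{proof}

For cycles of order $m$, the building blocks come from flat simplices. Let $\Delta\in\Pn$ be an $n$-simplex with outer unit normal vectors $u_0,\dots,u_n$. We call it {\em $\kappa$-flat at $e$} if
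$$ \Delta\subset\{x:\|x\|\le\kappa,\ |\langle x,e\rangle|\le\kappa\eps\} $$
and if for each $i$ there is $v_i\in\{u_i,-u_i\}$ with $\|v_i-e\|\le\kappa\eps$. We form $T(\Delta)$ with the normal fan of $\Delta$, and we replace each vertex $u_i$ by $v_i$, leaving the coefficients unchanged. The result is a cycle $R(\Delta)\in\cC_m$. The following lemma is the step where local boundedness enters in an essential way.

\begin{lemma}\label{L6}
If $\Delta$ is $\kappa$-flat at $e$, then $\|\lambda(R(\Delta))\|\le C\eps^{m-1}$. If $\varphi$ has a continuous extension to $\Kn$, the bound improves to $o(\eps^{m-1})$ as $\eps\to0$, uniformly in $\Delta$ and $e$.
\end{lemma}

\begin{proof}
We replace $\Delta$ by $e+\eps\Delta$. This multiplies $R(\Delta)$ by $\eps^k$, so we have to prove the bounds with $\eps^{n-1}$ instead of $\eps^{m-1}$. Let $x_i$ be the vertex opposite to the facet with normal $u_i$, and let $\Delta_J:=\conv\{x_i:i\notin J\}$. The set $I_-:=\{i:v_i=-u_i\}$ is a nonempty proper subset of $\{0,\dots,n\}$. In the following, $J$ runs through the subsets of $I_-$.

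\vspace{2mm}

\noindent{\bf Step 1.} We show that
\begin{equation}\label{alt}
\lambda(R(\Delta))=\sum_J(-1)^{|J|}\varphi(\Delta_J).
\end{equation}
The $k$-faces of $\Delta_J$ are the $\Delta_I$ with $I\supset J$ and $|I|=m$, and
$$ N(\Delta_J,\Delta_I)=\pos\{u_i:i\in I\}+\lin\{u_i:i\in J\}. $$
This cone is dissected into the cones $K_{I,J'}$, $J'\subset J$, spanned by the $-u_i$ with $i\in J'$ and the $u_i$ with $i\in I\setminus J'$. We insert (\ref{mcm}) on the right side of (\ref{alt}). For given $I$ and $J'$, the sum of $(-1)^{|J|}$ over $J'\subset J\subset I\cap I_-$ vanishes unless $J'=I\cap I_-$. There remains
$$ \sum_{|I|=m}(-1)^{|I\cap I_-|}V_k(\Delta_I)\lambda(\pos\{v_i:i\in I\}). $$
This equals $\lambda(R(\Delta))$, because $u_I=(-1)^{|I\cap I_-|}v_I$.

\vspace{2mm}

\noindent{\bf Step 2.} With $K:=\pos\{v_0,\dots,v_n\}$, we show that
\begin{equation}\label{canc}
\sum_J(-1)^{|J|}\delta_{h(\Delta_J,u)}=0\qquad\mbox{for }u\notin K.
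\end{equation}
Suppose that there is a number $\gamma$ with $\langle x_i,u\rangle<\gamma<\langle x_j,u\rangle$ for all $i\notin I_-$ and $j\in I_-$. Expressing $\langle\cdot\,,u\rangle-\gamma$ in barycentric coordinates and taking gradients, we get $u=\sum_i(\gamma-\langle x_i,u\rangle)c_iu_i$ with $c_i>0$, hence $u\in K$. For $u\notin K$ there are, therefore, indices $j\in I_-$ and $i\notin I_-$ with $\langle x_j,u\rangle\le\langle x_i,u\rangle$. Since $x_i$ belongs to each $\Delta_J$, adding $j$ to $J$ or removing it does not change $h(\Delta_J,u)$. This proves (\ref{canc}).

\vspace{2mm}

\noindent{\bf Step 3.} For $x\in\Delta$, $u\in\Sn$ and $t:=\|u-e\|$ we have
$$ |\langle x,u\rangle-1+t^2/2|\le\kappa\eps(\eps+t). $$
Unit vectors in $K$ satisfy $t\le\kappa\eps$. Hence there are $a>0$ and $b>\kappa$, depending only on $\kappa$, such that for all $x\in\Delta$,
\begin{equation}\label{caps}
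\langle x,u\rangle\ge1-a\eps^2\ \mbox{ if }u\in K\cap\Sn,\qquad \langle x,u\rangle\le1-2a\eps^2\ \mbox{ if }t\ge b\eps.
\end{equation}
We choose a polytope $M$ with $(1-2a\eps^2)B^n\subset M\subset(1-a\eps^2)B^n$.

The rotations $\vartheta$ with $\|\vartheta w-w\|\le\|w\|/2$ for all $w\in W$ form a neighbourhood of the identity. The images of $e$ under these rotations cover a cap of fixed radius. Among them we can therefore choose $\vartheta_1,\dots,\vartheta_\ell$, with $\ell\ge c\eps^{1-n}$, such that the points $\vartheta_ie$ have mutual distances greater than $2b\eps$. Put
$$ P_J:=\conv(M\cup\vartheta_1\Delta_J\cup\dots\cup\vartheta_\ell\Delta_J). $$
We claim that, for each $u\in\Sn$,
\begin{equation}\label{pack}
\sum_J(-1)^{|J|}\delta_{h(P_J,u)}=\sum_{i=1}^\ell\sum_J(-1)^{|J|}\delta_{h(\vartheta_i\Delta_J,u)}.
\end{equation}
Let $\vartheta_ie$ be a point nearest to $u$ among the chosen ones. By (\ref{caps}),
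$$ h(P_J,u)=\max\{h(M,u),h(\vartheta_i\Delta_J,u)\}\qquad\mbox{for all }J, $$
and by (\ref{canc}) the other rotations contribute nothing to the right side of (\ref{pack}). If $u\in\vartheta_iK$, the maximum equals its second entry, and (\ref{pack}) follows. If $u\notin\vartheta_iK$, the right side is the zero measure, and the left side is its image under $t\mapsto\max\{h(M,u),t\}$. This proves the claim.

Lemma \ref{L3}, equation (\ref{alt}) and the covariance of $\varphi$ now give
$$ \sum_J(-1)^{|J|}\varphi(P_J)=\sum_{i=1}^\ell\vartheta_i\lambda(R(\Delta)). $$
The right side has norm at least $(\ell/2)\|\lambda(R(\Delta))\|$. The left side is bounded, since $P_J\subset2B^n$. Moreover, each $P_J$ is within distance $C\eps$ of $B^n$, and $\sum_J(-1)^{|J|}=0$. So the left side tends to zero with $\eps$ if $\varphi$ has a continuous extension.
\end{proof}

\begin{proposition}\label{P1}
If $z\in\cC_m$ is a cycle that is $\kappa$-small at $e$, then
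$$ \|\lambda(z)\|\le C\eps^{m-1}. $$
If $\varphi$ has a continuous extension to $\Kn$, the bound improves to $o(\eps^{m-1})$. For fixed $\eps,\kappa$, the value $\lambda(z)$ is a Borel function on the set of such pairs $(z,e)$.
\end{proposition}

\begin{proof}
We rescale and choose $q_1,\dots,q_n$ with (\ref{gen}), as in the proof of Lemma \ref{L5}. Let $\sigma$ be a simplex of $z$ and $\sigma'=[v_1',\dots,v_m']$ the rescaled simplex. Any $n$ of the vectors $v_1',\dots,v_m',q_1,\dots,q_{k+1}$ are linearly independent. Hence the hyperplanes
$$ \langle x,v_i'\rangle=0\quad(i\le m),\qquad\langle x,q_i\rangle=0\quad(i\le k),\qquad\langle x,q_{k+1}\rangle=1 $$
bound an $n$-simplex $\Delta'$. If $x\ne0$ is a vertex, then $x^\perp$ is spanned by $n-1$ of the first $n$ vectors. By (\ref{gen}), $q_{k+1}$ has distance at least $\delta$ from $x^\perp$, so that $1\le\|x\|\le1/\delta$. The $k$-face $F'$ of $\Delta'$ orthogonal to $\sigma'$ has vertices $0,x_1,\dots,x_k$, where $\langle x_i,q_j\rangle=0$ for $j\le k$, $j\ne i$. Again by (\ref{gen}), $|\langle x_i,q_i\rangle|\ge\delta\|x_i\|\ge\delta$. It follows that $V_k(F')\ge\delta^k/k!$.

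Let $\Delta^\sigma:=D\Delta'$. Its facets are orthogonal to the vertices of $\sigma$ and to $D^{-1}q_1,\dots,D^{-1}q_{k+1}$. Thus $\Delta^\sigma$ is $C$-flat at $e$. Since $\langle v_1',e\rangle\ge c$, we have $\|Dx\|\ge c\|x\|$ for $x\perp v_1'$, and hence $V_k(DF')\ge c$. The coefficient of $\sigma$ in $R(\Delta^\sigma)$ is $\pm V_k(DF')\hat\sigma$. Its coefficient in $z$ is a multiple of $\hat\sigma$ of norm at most $\kappa$. So there are numbers $t_\sigma$ with $|t_\sigma|\le C$ such that no simplex of $z$ occurs in the cycle
$$ y:=z-\sum_\sigma t_\sigma R(\Delta^\sigma). $$

After rescaling, $y$ has type $m-1$, because $k+1=n-(m-1)$. But a tangential cycle of order $m$ and type $a$, $0\le a<m$, has also type $a-1$. Indeed, the cycles $y_{\sigma,I}$ in the proof of Lemma \ref{L5} now have order $m-a=|I|\ge1$ and vertices in $\{q_i:i\in I\}$. Each is a multiple of a single nonempty simplex and must therefore vanish. We conclude that $y=0$.

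The estimates now follow from Lemma \ref{L6}. The simplices $\Delta^\sigma$ and the numbers $t_\sigma$ are Borel functions of $(z,e)$. Hence the last assertion follows from (\ref{alt}), which is not affected by the dilatation and translation made there, and from the measurability of $\varphi$.
\end{proof}

\section{Proof of Theorem \ref{Thm4}}\label{sec6}

We keep the assumptions of Section \ref{sec5}. Let $1/\eps$ be a large integer. In this section, {\em small} means $\kappa$-small with a number $\kappa$ that depends only on $n$; it is increased finitely many times.

\vspace{2mm}

\noindent{\bf Step 1: Two chain mappings.} Let $X$ be a maximal $\eps$-separated subset of $\Sn$. We choose a smooth partition of unity $(\rho_x)_{x\in X}$ on $\Sn$ such that $\rho_x$ is supported within distance $2\eps$ of $x$ and $\|\D\rho_x\|\le C/\eps$, with $C$ depending only on $n$. Let ${\mathcal N}_j$ be the space of all chains of order $j$, tangential or not, whose simplices have vertex sets in $X$ of diameter at most $4\eps$. Let $\cC_j^\eps\subset\cC_j$ consist of the chains whose simplices have vertex sets of diameter at most $n\eps$.

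We define $\pi:\cC_j^\eps\to{\mathcal N}_j$ as the identity for $j=0$, and for $1\le j\le m$ by
$$ \pi(\sigma\otimes\zeta):=\sum_{x_1,\dots,x_j\in X}\Big(\int_\sigma\rho_{x_1}\,\D\rho_{x_2}\wedge\dots\wedge\D\rho_{x_j}\Big)[x_1,\dots,x_j]\otimes\zeta. $$
The integral is over the oriented spherical simplex spanned by $\sigma$; for $j=1$ it is the value at a point. We have $\partial\pi=\pi\partial$. For $j=1$ this holds because $\sum\rho_x=1$. For $j\ge2$, the terms of $\partial\pi(\sigma\otimes\zeta)$ in which $x_i$ with $i\ge2$ is deleted add up to zero, since $\sum\D\rho_x=0$. The remaining terms have the coefficients $\int_\sigma\D\rho_{x_2}\wedge\dots\wedge\D\rho_{x_j}$, and Stokes's theorem applies. The integrals defining $\pi$ are bounded, and only a bounded number of them are nonzero. Hence $\pi(\sigma\otimes\zeta)$ is small at a vertex $v$ of $\sigma$ if $\|\zeta\|_v\le1$.

Next we construct linear mappings $\iota:{\mathcal N}_j\to\cC_j$, $0\le j\le m$, with $\partial\iota=\iota\partial$ and the same smallness property. For $j=0$ we take the identity. Suppose that $\iota$ is defined in orders less than $j$. For each simplex $\sigma$ of ${\mathcal N}_j$, ordered lexicographically and with first vertex $v$, we choose a basis of $\Lambda^m$ that is orthonormal for $\|\cdot\|_v$. For $\zeta$ in this basis, $\iota\partial(\sigma\otimes\zeta)$ is a cycle in $\cC_{j-1}$ that is small at $v$. Let $\iota(\sigma\otimes\zeta)$ be the chain with this boundary given by Lemma \ref{L5}, and extend linearly.

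\vspace{2mm}

\noindent{\bf Step 2: A homotopy.} In the same way we construct linear mappings $H:\cC_j^\eps\to\cC_{j+1}$, $0\le j<m$, with the smallness property and with
\begin{equation}\label{hom}
\partial H+H\partial={\rm id}-\iota\pi.
\end{equation}
For $j=0$ let $H=0$. Suppose that $H$ is defined in orders less than $j$, where $1\le j\le m$, and put
$$ S:={\rm id}-\iota\pi-H\partial\qquad\mbox{on }\cC_j^\eps. $$
By (\ref{hom}), $\partial S=({\rm id}-\iota\pi-\partial H)\partial=H\partial\partial=0$. Let $\sigma$ be a lexicographically ordered simplex of $\cC_j^\eps$ with first vertex $v$, and let $\zeta$ belong to a basis of $\hat\sigma\wedge\Lambda^{m-j}$ that is orthonormal for $\|\cdot\|_v$. Then $S(\sigma\otimes\zeta)$ is a tangential cycle that is small at $v$. If $j<m$, we let $H(\sigma\otimes\zeta)$ be the chain with this boundary given by Lemma \ref{L5}. The bases can be chosen as Borel functions of $\sigma$, by Gram--Schmidt orthonormalization, and then $H$ and $S$ are Borel mappings.

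In order $m$, we have thus obtained a linear mapping $S:\cC_m^\eps\to\cC_m$ with
\begin{equation}\label{dec}
T=\iota\pi T+ST\qquad\mbox{for every cycle }T\in\cC_m^\eps.
\end{equation}
Since $\|\hat\sigma\|_v=1$ for a vertex $v$ of $\sigma$, each $S(\sigma\otimes\hat\sigma)$ is a small cycle. By Proposition \ref{P1}, $\lambda S(\sigma\otimes\hat\sigma)$ is a Borel function of $\sigma$, and
\begin{equation}\label{est}
\|\lambda S(\sigma\otimes\hat\sigma)\|\le C\eps^{m-1}.
\end{equation}

The first term in (\ref{dec}) is already given by a density. For $(u,L)\in\Fl_k$, complete $u$ to an orthonormal basis $(u,t_2,\dots,t_m)$ of $L^\perp$, write $\zeta:=u\wedge t_2\wedge\dots\wedge t_m$, and put
$$ a_\eps(u,L):=\sum\rho_{x_1}(u)\,(\D\rho_{x_2}\wedge\dots\wedge\D\rho_{x_m})_u(t_2,\dots,t_m)\;\lambda\iota([x_1,\dots,x_m]\otimes\zeta), $$
where the sum extends over the tuples in $X^m$ of diameter at most $4\eps$. This does not depend on the basis, since a change of orientation changes two signs. The function $a_\eps$ is continuous, because $\lambda\iota$ is linear on the finite-dimensional space ${\mathcal N}_m$. By the definition of $\pi$,
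\begin{equation}\label{smooth}
\lambda\iota\pi(\sigma\otimes\hat\sigma)=\int_{\Sn\cap\pos\sigma}a_\eps(u,\sigma^\perp)\,\Ha^{m-1}(\D u).
\end{equation}
We shall not need any bound for $a_\eps$ as $\eps\to0$.

\vspace{2mm}

\noindent{\bf Step 3: An approximate density.} We divide the facets of $[-1,1]^n$ into cubes of edge length $\eps$. The cones over these cubes, with their faces, form a complete fan ${\mathcal G}$. Each of its cones meets $\Sn$ in a set of diameter at most $n\eps$, and each cap of radius $\eps$ meets a bounded number of them.

By the {\em cells} of an $m$-dimensional polyhedral cone $K$ we mean the distinct $m$-dimensional sets $K\cap G$, $G\in{\mathcal G}$. They are pointed cones and dissect $K$. We subdivide pointed cones barycentrically, taking as centre of a nonzero face the sum of the unit vectors on its extreme rays. For a cell $Z$ let
$$ \beta(Z):=\sum_\sigma\lambda S(\sigma\otimes\hat\sigma), $$
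summed over the $m$-dimensional cones $\pos\sigma$ of the subdivision of $Z$. This depends only on $Z$. We define
$$ b_\eps(u,L):=\sum_{Z\text{ cell of }L^\perp}\frac{{\bf 1}_Z(u)}{\Ha^{m-1}(Z\cap\Sn)}\,\beta(Z). $$
This is a Borel function on $\Fl_k$, since the extreme rays of the cells depend semialgebraically on $L$. The space $L^\perp$ has at most $C\eps^{1-m}$ cells, each with a bounded number of faces. Hence (\ref{est}) gives
\begin{equation}\label{int}
\int_{\s_{L^\perp}}\|b_\eps(u,L)\|\,\Ha^{m-1}(\D u)\le C\qquad\mbox{for all }L\in G(n,k).
\end{equation}

Let $P\in\Pn$. By $C_P$ we denote constants that may also depend on the number of faces of $P$. We form $T(P)$ with the barycentric subdivision of the common refinement of ${\mathcal G}$ and the normal fan of $P$. Then $T(P)\in\cC_m^\eps$. Lemma \ref{L4}, (\ref{dec}) and (\ref{smooth}) yield
$$ \varphi(P)=\int a_\eps\,\D\Theta_k(P)+\sum_{F\in\F_k(P)}V_k(F)\sum_{Z\text{ cell of }N(P,F)}\beta(Z). $$
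We compare the inner sum with $\int_{\nu(P,F)}b_\eps(u,L(F))\,\Ha^{m-1}(\D u)$. The cells of $N(P,F)$ are the $m$-dimensional sets $Z\cap N(P,F)$, where $Z$ is a cell of $L(F)^\perp$. If $Z\cap\Sn$ does not meet the relative boundary of $N(P,F)$, then it is contained in $\nu(P,F)$ or disjoint from it, and $Z$ makes the same contribution to both expressions. For $m=1$ there are no other cells. For $m\ge2$ there are at most $C_P\eps^{2-m}$ others, since the boundary of $\nu(P,F)$ lies in at most $C_P$ great spheres of dimension $m-2$. By (\ref{est}), each of them contributes a vector of norm at most $C_P\eps^{m-1}$ to either expression. With $f_\eps:=a_\eps+b_\eps$, we obtain
\begin{equation}\label{approx}
\Big\|\varphi(P)-\int f_\eps\,\D\Theta_k(P)\Big\|\le C_P\,\eps\sum_{F\in\F_k(P)}V_k(F).
\end{equation}

\vspace{2mm}

\noindent{\bf Step 4: Averaging.} By (\ref{int}), $f_\eps$ is integrable with respect to the invariant measure on $\Fl_k$. Since $\SO(n)$ is transitive on $\Fl_k$, the integral
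$$ g_\eps(u,L):=\int_{\SO(n)}\vartheta^{-1}f_\eps(\vartheta u,\vartheta L)\,\D\vartheta $$
with respect to the Haar probability measure converges absolutely for every $(u,L)$, and it defines a covariant function. The right side of (\ref{approx}) is the same for $P$ and $\vartheta P$, and $\vartheta^{-1}\varphi(\vartheta P)=\varphi(P)$. By Fubini's theorem, (\ref{approx}) therefore holds with $g_\eps$ in place of $f_\eps$.

Letting $\eps\to0$, we see that $\varphi$ is a pointwise limit of valuations $P\mapsto\int g\,\D\Theta_k(P)$ with covariant $g:\Fl_k\to W$. These valuations form a finite-dimensional space of mappings on $\Pn$, and such a space is closed under pointwise convergence. Hence $\varphi$ belongs to it. This proves Theorem \ref{Thm4}. \qed

\section{Extension to Convex Bodies}\label{sec7}

It remains to prove Theorem \ref{Thm3}(b). The tensors $\Psi^r$ are continuous on $\Kn$. The local versions of $\Phi_k^{r,s,j}$ with $j\le1$ have weakly continuous extensions to $\Kn$ by \cite{HS14}, and those of $\widetilde\Phi^{r,s,0}$ and $\widetilde\Phi_k^{r,s}$ by \cite{HS17b}. Thus we only have to show that no nontrivial linear combination $\Gamma$ of the other mappings in the list has a continuous extension.

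Suppose that it has one. Let $r$ be the largest exponent of $x$ that occurs with a nonzero coefficient. The coefficient of $t^r$ in $\Gamma(P+t)$ is a fixed linear function of finitely many values $\Gamma(P+t_i)$, so it has a continuous extension. The same is then true of its homogeneous components. Hence, for some $k\in\{1,\dots,n-2\}$, a continuous extension exists for $\varphi(P)=\int g\,\D\Theta_k(P)$, where
\begin{equation}\label{g}
g(u,L)=\sum_{j\ge2}\sum_{l,s}c_{lsj}\,Q^lu^sQ_L^j+\sum_{j\ge1}\sum_{l,s}\tilde c_{lsj}\,Q^lu^sv_L^{2j+1}(v_L\times u).
\end{equation}
Here all terms have rank $p-r$, the second sum occurs only for $n=3$, and not all coefficients are zero. We apply Section \ref{sec5} to $\varphi$, with $m=n-k\ge2$ and
$$ \lambda(K):=\int_{K\cap\Sn}g(u,K^\perp)\,\Ha^{m-1}(\D u). $$

Fix $e\in\Sn$ and affinely independent points $y_1,\dots,y_n\in e^\perp$. Let $y_0\in e^\perp$ have nonzero barycentric coordinates $a_1,\dots,a_n$ with respect to these points. Put $a_0:=-1$, $a_I:=\prod_{i\in I}a_i$ and $w_i:=e+\eps y_i$. Since $\sum a_iw_i=0$, the tangential chain
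$$ z_\eps:=\eps^{1-m}\sum_{I=\{i_1<\dots<i_m\}\subset\{0,\dots,n\}}a_I\,[w_{i_1},\dots,w_{i_m}]\otimes w_I $$
is a cycle. Let $Y_I:=\conv\{y_i:i\in I\}$, and let $L_I$ be the orthogonal complement in $e^\perp$ of the direction space of $Y_I$. For $|I|=m$ and $\eps\to0$, we have $\eps^{1-m}\|w_I\|\to(m-1)!\,V_{m-1}(Y_I)$. In particular, by (\ref{norm}), $z_\eps$ is $\kappa$-small at $e$, with $\kappa$ independent of $\eps$. The spherical simplex spanned by the $w_i$, $i\in I$, has measure $\eps^{m-1}(V_{m-1}(Y_I)+o(1))$, and its orthogonal complement tends to $L_I$. By Proposition \ref{P1}, $\eps^{1-m}\lambda(z_\eps)\to0$, that is,
\begin{equation}\label{rat}
\sum_{|I|=m}a_I\,V_{m-1}(Y_I)^2\,g(e,L_I)=0.
\end{equation}

We consider the summands as functions of $y_0$. Those with $0\notin I$ are polynomials. Let $I=\{0\}\cup J$ with $0\notin J$, and let $\xi_J$ be the orthogonal projection of $y_0-y_i$, for any $i\in J$, to the $(k+1)$-dimensional space $L_J$. Then $V_{m-1}(Y_I)^2$ is a positive constant times $\|\xi_J\|^2$, and $Q_{L_I}=Q_{L_J}-\xi_J^2/\|\xi_J\|^2$. So $\|\xi_J\|^2g(e,L_I)$ is a rational function of $y_0$ whose denominator is a power of $\|\xi_J\|^2$. Since $k+1\ge2$, the quadratic polynomials $\|\xi_J\|^2$ are irreducible over $\R$. They are pairwise non-proportional, as their zero sets are the affine hulls of the $Y_J$. None of them divides an $a_I$, which is a product of polynomials of degree at most one. Therefore, (\ref{rat}) forces each function $\|\xi_J\|^2g(e,L_I)$ to be a polynomial.

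Every $(k+1)$-dimensional subspace $E\subset e^\perp$ can occur as $L_J$. We conclude that
$$ \xi\mapsto\|\xi\|^2g(e,E\cap\xi^\perp) $$
is a polynomial on $E$, and by homogeneity it is quadratic. Choose orthonormal vectors $b_1,b_2\in E$, put $\xi=-b_1\sin\theta+b_2\cos\theta$, and apply the tensor (\ref{g}) to $(y,\dots,y)$ with $y=\alpha e+b_1$, $\alpha\in\R$. It follows that
$$ \sum_{j\ge2}\sum_{l,s}c_{lsj}(1+\alpha^2)^l\alpha^s\cos^{2j}\theta\;\pm\;\sum_{j\ge1}\sum_{l,s}\tilde c_{lsj}(1+\alpha^2)^l\alpha^s\cos^{2j+1}\theta\,\sin\theta, $$
with a fixed sign, is a trigonometric polynomial in $\theta$ of degree at most two. The functions $\cos^{2j}\theta$ with $j\ge2$ are even, the functions $\cos^{2j+1}\theta\sin\theta$ with $j\ge1$ are odd, and in each family the degrees are $4,6,\dots$. Hence they are linearly independent modulo trigonometric polynomials of degree at most two. For each $j$ we get
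$$ \sum_{l,s}c_{lsj}(1+\alpha^2)^l\alpha^s=0,\qquad\sum_{l,s}\tilde c_{lsj}(1+\alpha^2)^l\alpha^s=0 $$
for all $\alpha$. In either sum $2l+s$ is fixed, so the polynomials $(1+\alpha^2)^l\alpha^s$ have different orders of vanishing at $\alpha=0$. Thus all coefficients are zero. This contradiction completes the proof of Theorem \ref{Thm3}. \qed

\end{document}
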